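# The optimal gradient Hölder exponent for the normalized $p(x)$-Laplace equation with a rough exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal gradient Hölder exponent for viscosity solutions to $-\Delta^N_{p(x)}u=f(x)$ in the plane, where $f$ is bounded and $p$ is an arbitrary function with values in a given compact subinterval of $(1,\infty)$. In higher dimensions we determine the optimal exponent for solutions close to a nonconstant affine function, and for all solutions in a range of exponents near $2$.

## 1. Introduction

We consider the equation
$$-\Delta^N_{p(x)}u:=-\Delta u-(p(x)-2)\frac{\langle D^2u\,Du,Du\rangle}{|Du|^2}=f(x)\quad\text{in }B_1\subset\mathbb R^N,\tag{1.1}$$
where $N\ge2$, $f$ is bounded and $1<p_{\min}\le p(x)\le p_{\max}<\infty$. No continuity of $p$ is assumed. Our aim is to find the best Hölder exponent of $Du$.

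Siltakoski [13] proved that solutions to (1.1) are locally $C^{1,\alpha}$ when $p$ is Lipschitz and $f$ is continuous and bounded. His exponent is not explicit, and both the exponent and the constant depend on the Lipschitz constant of $p$.

More is known for constant $p$. Iwaniec and Manfredi [9] showed that for $p>2$ the optimal gradient Hölder exponent of planar $p$-harmonic functions is
$$\alpha_{\rm IM}(p):=\frac{p+\sqrt{p^2+12p-12}}{6(p-1)}.$$
Attouchi, Parviainen and Ruosteenoja [4] transferred estimates for $p$-harmonic functions to the normalized $p$-Poisson equation with an arbitrarily small loss in the exponent. In higher dimensions, Lee and Lee [10] found the first-order asymptotics of the optimal exponent as $p\downarrow2$. Sharp regularity near $p=2$ is the subject of [15], and a proof of the $C^{p'}$-conjecture is given in [11].

For rough $p$ in the plane, some positive exponent follows from the theory of linear equations with measurable coefficients, see Baernstein and Kovalev [5]. We find the optimal one. It involves the ratio
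$$\kappa:=\frac{p_{\max}-1}{p_{\min}-1}.$$

**Theorem 1.1.** *Let $N=2$ and set*
$$\alpha_*:=\min\Big\{\alpha_{\rm IM}(p_{\max}),\ \frac{\pi}{2\arctan(\kappa^{1/4})}-1\Big\}.$$
*If $0<\alpha<\alpha_*$, then every bounded viscosity solution to (1.1) satisfies*
$$\|u\|_{C^{1,\alpha}(B_{1/2})}\le C(N,p_{\min},p_{\max},\alpha)\big(\sup_{B_1}|u|+\sup_{B_1}|f|\big).\tag{1.2}$$
*If $\alpha_*<\alpha<1$, then for some $p:B_1\to[p_{\min},p_{\max}]$ there is a bounded solution with $f\equiv0$ that is not in $C^{1,\alpha}(B_{1/2})$. Moreover, (1.2) then fails even within the class of smooth $p$.*

To state the result in higher dimensions, we write $x=(x',x_N)$ and
$$L_K:=\Delta_{x'}+K\partial_N^2,\qquad|\xi|_K^2:=|\xi'|^2+K\xi_N^2.$$
A *gauge* is a positive function $\rho\in C^2(\mathbb R^N\setminus\{0\})$ that is homogeneous of degree one. We define
$$\mathcal R_\rho:=\min_{p_{\min}-1\le K\le p_{\max}-1}\frac{\rho L_K\rho}{|D\rho|_K^2}-(N-2),\qquad\alpha_N(\kappa):=\sup_{\rho\text{ gauge}}\ \min_{|x|=1}\mathcal R_\rho(x).$$
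Stretching $x_N$ shows that this number depends only on $N$ and $\kappa$. By Lemma 3.1 it lies in $[1/\kappa,1]$, and $\alpha_2(\kappa)$ is the second entry in the definition of $\alpha_*$.

**Theorem 1.2.** *Let $N\ge2$ and $0<\alpha<\alpha_N(\kappa)$. Let $u$ be a bounded viscosity solution to (1.1).*

1. *There are $\eta,C>0$, depending only on $N,p_{\min},p_{\max},\alpha$, such that $\sup_{B_1}|u-x_N|+\sup_{B_1}|f|\le\eta$ implies $\|u\|_{C^{1,\alpha}(B_{1/2})}\le C$.*
2. *There is $\delta(N)>0$ such that (1.2) holds whenever $p_{\min}\ge2-\delta$ and $p_{\min}+p_{\max}\le4$.*

*Both statements are false if $\alpha_N(\kappa)<\alpha<1$.*

Lemma 3.1 also gives $\alpha_3(\kappa)<\alpha_2(\kappa)$ for $\kappa>1$ close to $1$. Thus the formula of Theorem 1.1 is false in dimension three.

We leave two questions open. One is whether the estimates hold at the endpoint exponent. The other is the optimal exponent for general solutions when $N\ge3$, outside the range of Theorem 1.2 (2). The latter contains the corresponding problem for $p$-harmonic functions.

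The proofs reduce by blow-up to two Liouville theorems. As in [8, 13], the slopes of the rescaled solutions either tend to infinity or stay bounded.

In the first case the limit solves $L_{K(x)}v=0$ with measurable $K$. Then $\partial_N^2v$ solves the adjoint equation, and Kato's inequality gives a sharp monotonicity formula. Adjoint equations play a related role for reduced Beltrami equations in the plane, see [3].

In the second case the limit is an entire solution of the homogeneous equation. In the plane we use the hodograph transform, as in [9]. Separation of variables is not available. We replace it with a weighted form of the classical length–area method, whose weight is adapted to the extremal $p_{\max}$-harmonic function. One small range of parameters also needs an estimate of Cordes type. Near $p=2$ we use a first-order perturbation of harmonic functions, compare [10].

The examples showing optimality use the fundamental solutions of Armstrong, Sirakov and Smart [1]. For related planar constructions with coefficients that are constant in sectors, see Piccinini and Spagnolo [12] and Dong and Kim [7].

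Section 2 collects the preliminaries. The Liouville theorems are proved in Sections 3 and 4, and the main theorems in Section 5. The Appendix contains a second-order estimate.

## 2. Preliminaries

### 2.1. Notation

We set $K_1:=p_{\min}-1$ and $K_2:=p_{\max}-1$. For a symmetric matrix $X$, the operator norm is $\|X\|$ and the Hilbert–Schmidt norm is $|X|$. We write $\operatorname{avg}_E$ for the mean value over $E$ and $\omega:=x/|x|$. A function on $\mathbb R^N$ has *growth $1+\alpha$* if it is bounded in absolute value by $C(1+|x|)^{1+\alpha}$.

### 2.2. Viscosity solutions

Let $E(\zeta):=\{\zeta/|\zeta|\}$ for $\zeta\ne0$ and $E(0):=\overline B_1$. We use the definition from [13], which is meaningful for arbitrary $p$ and $f$.

**Definition 2.1.** A continuous function $u$ is a *viscosity solution* to (1.1) if the following holds. Whenever $\varphi\in C^2$ touches $u$ from below at $x$, we have
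$$-\Delta\varphi(x)-(p(x)-2)\langle D^2\varphi(x)e,e\rangle\ge f(x)\quad\text{for some }e\in E(D\varphi(x)),$$
and whenever $\varphi$ touches $u$ from above, the reverse inequality holds for some such $e$.

We only use a consequence of this definition. Set
$$\mathcal A(\zeta):=\{I+(s-2)e\otimes e:\ s\in[p_{\min},p_{\max}],\ e\in E(\zeta)\}.$$
We write $u\in\mathcal S(c)$ if $u$ is continuous and, in the viscosity sense,
$$\min_{A\in\mathcal A(Du)}\operatorname{tr}(AD^2u)\le c,\qquad\max_{A\in\mathcal A(Du)}\operatorname{tr}(AD^2u)\ge-c.$$
Viscosity solutions to (1.1) belong to $\mathcal S(\sup|f|)$. By Bony's maximum principle, so do strong solutions in $W^{2,N}_{\rm loc}$. The class $\mathcal S_{\rm lin}$ is defined in the same way, with $c=0$ and $\mathcal A(e_N)$ in place of $\mathcal A(Du)$.

The next lemma is proved in the Appendix.

**Lemma 2.2.** *Let $u$ have growth $1+\alpha$ in $\mathbb R^N$. Suppose that either*

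(a) *$u\in\mathcal S_{\rm lin}$, or*

(b) *$u\in\mathcal S(0)$, and $N=2$ or $[p_{\min},p_{\max}]\subset[3/2,5/2]$.*

*Then $u\in W^{2,2}_{\rm loc}$ and*
$$\operatorname{avg}_{B_R}\big(|Du|^2+R^2|D^2u|^2\big)\le CR^{2\alpha}\quad\text{for }R\ge1.\tag{2.1}$$
*In case (a), $L_{K(x)}u=0$ a.e. for a measurable $K$ with values in $[K_1,K_2]$. In case (b), $\Delta^N_{p(x)}u=0$ a.e. in $\{Du\ne0\}$ for a measurable $p$ with values in $[p_{\min},p_{\max}]$.*

Recall also that $D^2u=0$ a.e. in $\{Du=0\}$.

## 3. A Liouville theorem for the linear equation

We begin with the properties of $\alpha_N$. Set
$$c_N:=\operatorname{avg}_{\partial B_1}(N\omega_N^2-1)_+=\tfrac12\operatorname{avg}_{\partial B_1}|N\omega_N^2-1|.$$
In particular, $c_2=1/\pi<c_3=2/(3\sqrt3)$.

**Lemma 3.1.** *For every gauge $\rho$ we have*
$$\min\mathcal R_\rho\le\alpha_N(\kappa)\le\max\mathcal R_\rho.\tag{3.1}$$
*Moreover, $1/\kappa\le\alpha_N(\kappa)\le1$ and*
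$$\alpha_N(1+\varepsilon)=1-c_N\varepsilon+O(\varepsilon^2),\qquad\alpha_2(\kappa)=\frac{\pi}{2\arctan(\kappa^{1/4})}-1.\tag{3.2}$$

*Proof.* Given another gauge $\tilde\rho$, a multiple of $\rho$ touches $\tilde\rho$ from above at some point. At that point $\mathcal R_{\tilde\rho}\le\mathcal R_\rho$. This gives (3.1).

Normalize the range of $K$ to $[1/\kappa,1]$. For $\rho=|x|$ we have
$$\frac{\rho L_K\rho}{|D\rho|_K^2}=\frac{N-1+K}{1+(K-1)\omega_N^2}-1,$$
so that $1/\kappa\le\mathcal R_\rho\le1$.

Next normalize the range to $[1,1+\varepsilon]$. Let $g\in C^2(\partial B_1)$ solve $\Delta_{\partial B_1}g=(N\omega_N^2-1)_+-c_N$. For $\rho=|x|(1+\varepsilon g(\omega))$ we obtain
$$\mathcal R_\rho=1+\varepsilon\Delta_{\partial B_1}g+\varepsilon\min_{0\le t\le1}t(1-N\omega_N^2)+O(\varepsilon^2)=1-c_N\varepsilon+O(\varepsilon^2).$$

Finally, let $N=2$ and $\kappa>1$. Normalize the range to $[1/k,k]$, where $k=\sqrt\kappa$. Let $\phi_0:=\arctan\sqrt k$ and define $\alpha\in(0,1)$ by $(1+\alpha)\phi_0=\pi/2$. Set
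$$\Psi:=\operatorname{Re}z^{1-\alpha},\qquad z:=|x_1|+i\sqrt k\,x_2,\qquad\text{for }|x_2|\le|x_1|,$$
and extend by $\Psi(x_1,x_2)=\Psi(x_2,x_1)$. Then $\Psi>0$ away from the origin. For $|x_2|\le|x_1|$ we have $|\arg z|\le\phi_0$, and therefore
$$\Psi_{22}=-k\Psi_{11}=k\alpha(1-\alpha)\operatorname{Re}z^{-1-\alpha}\ge0,$$
with equality on the diagonals. On $x_1=x_2>0$ we also have $\Psi_2/\Psi_1=\sqrt k\tan(\alpha\phi_0)=1$. Hence $\Psi$ is $C^2$ away from the origin, and $\min_KL_K\Psi=0$ there. This means that $\mathcal R_\rho\equiv\alpha$ for $\rho=\Psi^{1/(1-\alpha)}$. All claims now follow from (3.1). ∎

**Lemma 3.2.** *Suppose that $v\in W^{2,2}_{\rm loc}(\mathbb R^N)$ and $L_{K(x)}v=0$ a.e., where $K_1\le K\le K_2$ is measurable. Then*
$$\int|\partial_N^2v|\,L_{K(x)}\psi\,dx\ge0\quad\text{for all }0\le\psi\in C^2_c(\mathbb R^N).$$

*Proof.* The function $V:=\partial_Nv$ is a weak solution to $\Delta_{x'}V+\partial_N(K\partial_NV)=0$. Let $K^j$ be mollifications of $K$, and fix a ball containing the support of $\psi$. Let $V_j$ solve the equation with coefficient $K^j$ in this ball, with boundary values $V$. The energy estimate gives
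$$\|D(V_j-V)\|_{L^2}\le C\|(K^j-K)\partial_NV\|_{L^2}\to0.$$
The smooth function $m_j:=\partial_NV_j$ satisfies $\Delta_{x'}m_j+\partial_N^2(K^jm_j)=0$. The functions $m_j$ and $K^jm_j$ have the same sign. Therefore Kato's inequality $\partial_i^2|g|\ge\operatorname{sgn}(g)\partial_i^2g$ yields
$$\Delta_{x'}|m_j|+\partial_N^2(K^j|m_j|)\ge0$$
in the sense of distributions. We test with $\psi$ and let $j\to\infty$. ∎

**Theorem 3.3.** *If $v\in\mathcal S_{\rm lin}$ has growth $1+\alpha$ in $\mathbb R^N$ with $0<\alpha<\alpha_N(\kappa)$, then $v$ is affine.*

*Proof.* By Lemma 2.2, Lemma 3.2 applies to $v$. Fix $\alpha'\in(\alpha,\alpha_N(\kappa))$ and set $\gamma:=N-2+\alpha'$. Choose a gauge such that $\rho L_K\rho\ge\gamma|D\rho|_K^2$ for all $K\in[K_1,K_2]$. For $0\le\chi\in C_c^1(0,\infty)$, the function
$$\psi(x):=\int_{\rho(x)}^\infty\chi(t)t^{-\gamma}\,dt$$
is admissible in Lemma 3.2 and satisfies $L_K\psi\le-\chi'(\rho)\rho^{-\gamma}|D\rho|_K^2$.

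Let $0<2r<R$ and $R\geq1$. Take $\chi$ supported in $[r,2R]$, with $\chi'>0$ in $(r,2r)$, $\chi=1$ in $[2r,R]$ and $|\chi'|\le2/R$ in $[R,2R]$. We keep $\chi$ fixed in $[r,2r]$ as $R$ varies. Lemma 3.2 and (2.1) give
$$\int_{\{r<\rho<2r\}}|\partial_N^2v|\,\chi'(\rho)\rho^{-\gamma}|D\rho|_K^2\le CR^{-\gamma-1}\int_{B_{CR}}|D^2v|\le CR^{\alpha-\alpha'}.$$
Now let $R\to\infty$. Since $D\rho\ne0$ and $r$ is arbitrary, we get $\partial_N^2v=0$. By the equation $v$ is harmonic, and by its growth it is affine. ∎

## 4. Liouville theorems for the homogeneous equation

### 4.1. The planar case

**Theorem 4.1.** *If $u\in\mathcal S(0)$ has growth $1+\alpha$ in $\mathbb R^2$ with $0<\alpha<\alpha_*$, then $u$ is affine.*

Throughout this subsection we assume that $u$ satisfies these hypotheses but is not affine. We identify $\mathbb R^2$ with $\mathbb C$ and refer to [2] for the standard properties of quasiregular maps.

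By Lemma 2.2 and uniform ellipticity, $|D^2u|^2\le-C\det D^2u$ a.e. Thus $F:=u_{x_1}-iu_{x_2}$ is a nonconstant quasiregular map. The local boundedness estimate for such maps and (2.1) give
$$|Du(x)|\le C(1+|x|)^\alpha.\tag{4.1}$$
By the Stoilow factorization, $F=P\circ\Phi$, where $P$ is entire and $\Phi$ is a quasiconformal homeomorphism of $\mathbb C$. Since $\Phi^{-1}$ grows at most polynomially, $P$ is a polynomial of some degree $d\ge1$. Near infinity we can write $P=\varphi^d$ with $\varphi$ conformal. For large $t_0$ and $t\ge t_0$, define
$$x(t,\theta):=\Phi^{-1}\big(\varphi^{-1}(e^{(t-i\theta)/d})\big)=:e^{i\theta}\big(h(t,\theta)+ik(t,\theta)\big).$$
Then $Du(x(t,\theta))=e^{t+i\theta}$. The map $x$ has period $2\pi d$ in $\theta$, and it winds once clockwise around the origin in each period.

By the chain rule, $x_t=Be^{i\theta}$ and $x_\theta=B(ie^{i\theta})$ a.e., where $B=e^t(D^2u)^{-1}$. The symmetry of $B$ and the equation for $u$ become
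$$h_\theta=k+k_t,\qquad-k_\theta=h+\lambda h_t,\qquad\lambda:=\frac1{p(x(t,\theta))-1}\in\Big[\frac1{K_2},\frac1{K_1}\Big].\tag{4.2}$$

By quasisymmetry, $\log|x|$ has uniformly bounded oscillation on the strips $[T,T+1]\times[0,2\pi d]$. The distortion inequality and the change of variables formula then give
$$\int_T^{T+1}\!\!\int_0^{2\pi d}\frac{|Dx|^2}{|x|^2}\,d\theta\,dt\le C.\tag{4.3}$$
The growth rate
$$\beta_*:=\limsup_{t\to\infty}t^{-1}\log|x(t,0)|$$
is finite, and $\beta_*\ge1/\alpha$ by (4.1). We will reach a contradiction by showing that $\beta_*\le1/\alpha_*$.

Choose $T_j\to\infty$ along which the upper limit is attained. Let $\chi_j(t)$ be the piecewise linear cutoff that equals $1$ in $[t_0+1,T_j]$ and vanishes outside $[t_0,T_j+1]$. When the limit exists, we write
$$\langle g\rangle:=\lim_{j\to\infty}\frac1{2\pi dT_j}\int\!\!\int_0^{2\pi d}\chi_jg\,d\theta\,dt.$$

**Lemma 4.2.** *For constants $c_1,c_2>0$, set $H:=c_1h$ and $G:=-c_2k$. Write $H+iG=e^{R+i\Theta}$ with $\Theta$ continuous, and let*
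$$J:=R_t\Theta_\theta-R_\theta\Theta_t=e^{-2R}(H_tG_\theta-H_\theta G_t),\qquad n:=1+\frac1d\le2.$$
*If $g$ is smooth and $2\pi$-periodic with mean value $\bar g$, then*
$$\langle R_t\rangle=\beta_*,\qquad\langle\partial_tg(\Theta)\rangle=0,\qquad\langle g(\Theta)\Theta_\theta\rangle=n\bar g,\qquad\langle g(\Theta)J\rangle=n\bar g\beta_*.$$

*Proof.* The first two identities follow by integration in $t$, since $R-\log|x|$ and $g(\Theta)$ are bounded.

As $h-ik=e^{i\theta}\bar x$, the angle $\Theta$ increases by $2\pi(d+1)$ in each period. Hence $Z:=\int_0^\Theta g-n\bar g\theta$ is periodic in $\theta$, which gives the third identity.

Finally, $g(\Theta)J=n\bar gR_t+R_tZ_\theta-R_\theta Z_t$ and
$$\iint\chi_j(R_tZ_\theta-R_\theta Z_t)=-\iint\chi_j'RZ_\theta.$$
On each of the two strips where $\chi_j'\ne0$ we may subtract a constant from $R$. The last integral is therefore bounded uniformly in $j$, by the oscillation bound and (4.3). ∎

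The next lemma is the main estimate. If $p_{\max}>2$, we set
$$\beta:=1/\alpha_{\rm IM}(p_{\max}),\qquad\mu:=1+\beta\in(2,4),\qquad b:=\frac\mu4-\frac1\mu\in\Big(0,\frac34\Big).$$
The formula for $\alpha_{\rm IM}$ is equivalent to
$$K_2=\frac{\mu(\mu-1)}{4-\mu}.\tag{4.4}$$
We also write $\mu_*:=1+\beta_*$ and $q(w):=(1-w)^2/w$.

**Lemma 4.3.** *Let $p_{\max}>2$ and $w_0>b$. Set*
$$w(\Theta):=w_0-b\sin^2\Theta,\qquad\Gamma:=\max_\Theta\ \cos^2\Theta\,\big[(\kappa-1)q(w(\Theta))-4\big]_+.$$
*If $\mu_*>\mu$, then*
$$\mu_*-\mu\le\frac{\mu(4-\mu)}8\,\Gamma-\mu(2-n).\tag{4.5}$$

*Proof.* Take $H=2h$ and $G=-\mu k$. Let a dot denote $\beta^{-1}\partial_t$ and a prime denote $\frac12\partial_\theta$. Set
$$\sigma_1:=1-\frac\mu4,\qquad\sigma_2:=1-\frac1\mu=\sigma_1+b,\qquad\Lambda:=K_2\lambda\in[1,\kappa].$$
By (4.4), the system (4.2) reads
$$-H'=(1-\sigma_2)G+\sigma_2\dot G,\qquad G'=(1-\sigma_1)H+\sigma_1\Lambda\dot H.$$
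Write $c:=\cos\Theta$, $s:=\sin\Theta$, $X:=e^{-R}\dot H$, $Y:=e^{-R}\dot G$ and $\sigma:=\sigma_1c^2+\sigma_2s^2$. Since $X=c\dot R-s\dot\Theta$ and $Y=s\dot R+c\dot\Theta$, we have
$$S:=\sigma_1c(X-c)+\sigma_2s(Y-s)=\sigma(\dot R-1)+\tfrac12\dot\sigma.$$
The system gives
$$\begin{aligned}\Theta'&=1+S+\sigma_1(\Lambda-1)cX,\\ \frac J{2\beta}&=\dot R+S+\sigma_1(X-c)^2+\sigma_2(Y-s)^2+\sigma_1(\Lambda-1)X^2.\end{aligned}$$
We multiply these by $1-w$ and $w$, respectively, and add them. Dropping the nonnegative term $w\sigma_2(Y-s)^2$, we get
$$\frac{wJ}{2\beta}+(1-w)\Theta'\ge1+(w+\sigma)(\dot R-1)+\tfrac12\dot\sigma+\sigma_1Q,\tag{4.6}$$
where
$$Q:=w\Lambda X^2+\big((\Lambda-1)(1-w)-2w\big)cX+wc^2.$$
Minimizing over $X$ yields
$$Q\ge-c^2\,\frac{\Lambda-1}{4\Lambda}\big[(\Lambda-1)q(w)-4\big]\ge-\frac\Gamma4.$$

The weight was chosen so that $w+\sigma$ is constant, and thus equal to $\bar w+\bar\sigma$. We can therefore average (4.6) by Lemma 4.2. With $\tau:=\beta_*/\beta-1>0$, the result is
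$$\frac n2(1+\bar w\tau)\ge1+(\bar w+\bar\sigma)\tau-\frac{\sigma_1\Gamma}4.$$
Since $n\le2$, it follows that $\bar\sigma\tau\le\sigma_1\Gamma/4-(2-n)/2$. Finally, $\bar\sigma\ge\sigma_2/2=\beta/(2\mu)$ and $\beta\tau=\mu_*-\mu$, which gives (4.5). ∎

In one range of parameters we need to remove a small error left by (4.5).

**Lemma 4.4.** *Let $p_{\max}>2$ and $d=1$. Then the conditions $\mu<\mu_*<4$ and $\mu_*(\mu_*-1)<5K_1$ cannot both hold.*

*Proof.* Suppose that they hold. The Legendre transform $W:=e^th-u(x(t,\theta))$ satisfies $W_t=e^th$ and $W_\theta=e^tk$. By (4.2),
$$\mathcal LW:=\lambda(W_{tt}-W_t)+W_t+W_{\theta\theta}=0.$$
We extend $\lambda$ to the cylinder $\mathbb R\times(\mathbb R/2\pi\mathbb Z)$ with the same bounds. Let $\chi(t)$ be smooth, zero for $t\le t_0+1$ and one for large $t$. By (4.3), we have $e^{-\gamma t}\chi W\in W^{2,2}$ for every $\gamma>\mu_*$.

Let $\mathbb D$ be the closed disc with diameter $[1/K_2,1/K_1]$. Denote its center by $\lambda_0$ and its radius by $r_0$. Every $\zeta\in\mathbb D$ satisfies $\operatorname{Re}\zeta\ge1/K_2$ and $\operatorname{Re}(1/\zeta)\ge K_1$.

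Let $\mathcal L_0$ be the operator with $\lambda$ replaced by $\lambda_0$. It multiplies $e^{zt+ij\theta}$ by $z(z-1)(\lambda_0-\zeta_j)$, where
$$\zeta_j=\frac{j^2-z}{z(z-1)}=\frac{j^2-1}{z-1}-\frac{j^2}z.$$
Let $\gamma:=\operatorname{Re}z$ lie in a small closed neighborhood of $\mu_*$. If $|j|\le1$, then $\operatorname{Re}\zeta_j\le0$. If $|j|=2$, then $(\gamma-1)/|z-1|\le\gamma/|z|\le1$ gives
$$\operatorname{Re}\zeta_j\le\frac3{\gamma-1}-\frac4\gamma=\frac{4-\gamma}{\gamma(\gamma-1)}<\frac1{K_2}.$$
If $|j|\ge3$, then
$$\operatorname{Re}\frac1{\zeta_j}=\operatorname{Re}\Big(\frac{j^2(j^2-1)}{j^2-z}-z-j^2+1\Big)\le\frac{\gamma(\gamma-1)}{j^2-\gamma}\le\frac{\gamma(\gamma-1)}5<K_1.$$
Hence $|\lambda_0-\zeta_j|\ge r_0+c_0$ with $c_0>0$ independent of $j$ and $z$. In particular, the modulus of the multiplier is at least $(|z|^2+j^2)/C$.

Since $|\lambda-\lambda_0|\le r_0$, Plancherel's theorem gives
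$$\|e^{-\gamma t}(\mathcal L-\mathcal L_0)V\|_{L^2}\le\frac{r_0}{r_0+c_0}\|e^{-\gamma t}\mathcal L_0V\|_{L^2}$$
whenever $e^{-\gamma t}V\in W^{2,2}$. Consequently,
$$\|e^{-\gamma t}V\|_{W^{2,2}}\le C\|e^{-\gamma t}\mathcal LV\|_{L^2},$$
uniformly for $\gamma$ near $\mu_*$.

We apply this with $\gamma>\mu_*$ and $V=e^{\epsilon T\tanh(t/T)}\chi W$, where $T\ge1$. The terms in which the exponential factor is differentiated are bounded by $C\epsilon\|e^{-\gamma t}V\|_{W^{1,2}}$. They can be absorbed for a small $\epsilon>0$ independent of $\gamma$ and $T$. Since $\mathcal L(\chi W)$ has compact support, letting $T\to\infty$ shows that $e^{-(\gamma-\epsilon)t}\chi W\in W^{2,2}$.

Now $|DW|=e^t|x|$, so the oscillation bound for $\log|x|$ gives $\mu_*\le\gamma-\epsilon$. This is false for $\gamma$ close to $\mu_*$. ∎

*Proof of Theorem 4.1.* Set
$$\mu_\kappa:=1+\frac1{\alpha_2(\kappa)}=\frac\pi{2\arctan(\kappa^{-1/4})}\ge\max\Big\{2,\frac\pi2\kappa^{1/4}\Big\}.$$
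This is increasing in $\kappa$ and equals $4$ at $\kappa_0:=(1+\sqrt2)^4=17+12\sqrt2<34$. It suffices to prove that $\mu_*\le\mu_\kappa$, or that $p_{\max}>2$ and $\mu_*\le\mu$.

**Case $p_{\max}\le2$:** Take $H=h$ and $G=-k$. Since $\lambda\ge1$,
$$J=e^{-2R}(HH_t+\lambda H_t^2+GG_t+G_t^2)\ge R_t+R_t^2\ge3R_t-1.$$
Lemma 4.2 gives $2\beta_*\ge3\beta_*-1$. Thus $\mu_*\le2\le\mu_\kappa$.

In the remaining cases $p_{\max}>2$, and we may assume that $\mu_*>\mu$.

**Case $\kappa\ge300$:** Take $H=h$ and $G=-3k$. Then
$$J\ge e^{-2R}\big(3HH_t+\tfrac13GG_t+\tfrac13G_t^2\big)=3R_t+\tfrac13e^{-2R}(G_t^2-8GG_t)\ge3R_t-\tfrac{16}3.$$
Averaging gives $\mu_*\le\frac{19}3<\frac\pi2\,300^{1/4}\le\mu_\kappa$.

**Case $\kappa_0<\kappa<300$:** We use Lemma 4.3 with $w=1+b(\frac13-\sin^2\Theta)$.

If $\sin^2\Theta\le\frac13$, then $q(w)\le\min\{\frac1{20},\frac{b^2}9\}$. Otherwise $y:=\frac32\cos^2\Theta\in[0,1]$, and we have $1-w=\frac23b(1-y)$ and $w\ge\frac{1+y}2$. Hence
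$$\cos^2\Theta\,q(w)\le\frac{16b^2}{27}\cdot\frac{y(1-y)^2}{1+y}\le\frac{2b^2}{27}\le\frac1{24}.$$
Here we used $8y(1-y)^2\le1+y$. For $y\ge\frac13$ the left side is at most $\frac{32}{27}$, and for $y\le\frac13$ the difference of the two sides is at least $1-7y+13y^2>0$.

These bounds give $\Gamma\le2+(\kappa-48)_+b^2/9$. Moreover,
$$\mu+\tfrac14\mu(4-\mu)\le4,\qquad\mu(4-\mu)b^2\le\tfrac9{16}(4-\mu)(\mu-2)^2\le\tfrac23.$$
Therefore (4.5) implies
$$\mu_*\le4+\frac{(\kappa-48)_+}{108}.$$
For $\kappa\le48$ the right side is $4\le\mu_\kappa$. On $[48,300]$ it is affine, and it lies below the concave function $\frac\pi2\kappa^{1/4}$ at both endpoints. Thus $\mu_*\le\mu_\kappa$.

**Case $\kappa\le\kappa_0$:** We use Lemma 4.3 with $w=\sqrt2-b\sin^2\Theta$. Observe that
$$(\kappa_0-1)q(\sqrt2)=(\kappa_0-1)q(1/\sqrt2)=4.$$
The bracket in the definition of $\Gamma$ can therefore be positive only where $w<1/\sqrt2$. If $b\le1/\sqrt2$, then $\Gamma=0$, and (4.5) contradicts $\mu_*>\mu$.

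If $b>1/\sqrt2$, then $\mu>\sqrt2+\sqrt6>3.86$. Where $w<1/\sqrt2$, we have
$$\cos^2\Theta<1-\tfrac{2\sqrt2}3<0.06,\qquad q(w)\le q(\sqrt2-\tfrac34)<0.17.$$
Hence $\Gamma\le0.06\,(33\cdot0.17-4)<\frac1{10}$. Now (4.5) forces $d=1$ and
$$\mu<\mu_*\le\mu+\tfrac1{20}(4-\mu)<\min\{4,\mu+0.01\}.$$
By (4.4),
$$5K_1=\frac{5K_2}\kappa\ge\frac{5\mu(\mu-1)}{34\cdot0.14}>1.05\,\mu(\mu-1)>\mu_*(\mu_*-1).$$
This contradicts Lemma 4.4. ∎

### 4.2. Exponents close to two

For a trace-free symmetric matrix $M$ with $\|M\|=1$, set $a_M(x):=\langle M^2x,Mx\rangle/|Mx|^2$. This is defined a.e. and satisfies $|a_M|\le1$.

**Lemma 4.5.** *There is $c(N)>0$ such that, if $|e|=1$ and $\langle Me,e\rangle\ge1-c$, then the function $Y_e:=N(\omega\cdot e)^2-1$ satisfies*
$$\operatorname{avg}_{\partial B_1}a_MY_e\ge c,\qquad\operatorname{avg}_{\partial B_1}|a_MY_e|\le2c_N-c.$$

*Proof.* Both averages are continuous in $(M,e)$. By compactness, it suffices to prove strict inequalities with $c=0$ when $Me=e$. Writing $\omega=te+\sqrt{1-t^2}\,\omega'$ with $\omega'\perp e$, we have
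$$1-a_M(\omega)=\frac{(1-t^2)\langle(I-M)M\omega',M\omega'\rangle}{t^2+(1-t^2)|M\omega'|^2}.$$
Since $M$ has a negative eigenvalue, the inner product is positive for a.e. $\omega'$. For such $\omega'$, the function $a_M$ is strictly increasing in $t^2$. So is $Y_e=Nt^2-1$, which has mean zero. This proves the first inequality. The second holds because $0<a_M<1$ for $t<1$ close to $1$. ∎

**Theorem 4.6.** *There is $\delta(N)>0$ with the following property. Suppose that $p_{\min}\ge2-\delta$ and $p_{\min}+p_{\max}\le4$. If $u\in\mathcal S(0)$ has growth $1+\alpha$ in $\mathbb R^N$ with $0<\alpha<\alpha_N(\kappa)$, then $u$ is affine.*

*Proof.* Set $\varepsilon:=2-p_{\min}\ge|p-2|$. We may assume that $\varepsilon>0$. By Lemma 2.2, $\Delta u=-(p-2)a(u)$ a.e. Here $a(u):=\langle D^2uDu,Du\rangle/|Du|^2$, understood as zero where $Du=0$. In particular, $|\Delta u|\le\varepsilon|D^2u|$.

**Step 1:** Let $M(R)$ be the trace-free part of $\operatorname{avg}_{B_R}D^2u$, and set
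$$\mathcal E(R):=\big(\operatorname{avg}_{B_R}|D^2u-M(R)|^2\big)^{1/2}.$$
For $r<R$, the Newtonian potential $g$ of $|B_R|^{-1}\mathbf 1_{B_R}-|B_r|^{-1}\mathbf 1_{B_r}$ is compactly supported and $C^{1,1}$. The trace-free part of the identity $\int D^2u\,\Delta g=\int\Delta u\,D^2g$ reads
$$M(R)-M(r)=\int_r^R\operatorname{avg}_{\partial B_s}\big[\Delta u\,(N\omega\otimes\omega-I)\big]\frac{ds}s.\tag{4.7}$$

In $B_R$, split $u$ into the Newtonian potential of $\mathbf 1_{B_R}\Delta u$ and a harmonic function. We apply the $L^2$ Hessian estimate to the former and interior estimates to the latter. Together with (4.7), this gives for a fixed $\vartheta(N)\le\frac14$
$$\begin{aligned}\mathcal E(\vartheta R)&\le\tfrac14\mathcal E(R)+C_1\varepsilon\big(\mathcal E(R)+|M(R)|\big),\\|M(\vartheta R)-M(R)|&\le C_1\varepsilon\big(\mathcal E(R)+|M(R)|\big),\end{aligned}$$
where $C_1=C_1(N)$. For small $\varepsilon$, the function $Q:=\mathcal E-4C_1\varepsilon|M|$ therefore satisfies $Q(\vartheta R)\le Q(R)/2$. It is bounded for $R\ge1$ by (2.1), and so $Q\le0$. That is,
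$$\mathcal E(R)\le4C_1\varepsilon|M(R)|\quad\text{for all }R>0.$$

**Step 2:** Suppose that $u$ is not affine. Then $M(R_0)\ne0$ for some $R_0$. Set
$$R_j:=\vartheta^{-j}R_0,\qquad M_j:=M(R_j),\qquad\xi_j:=\operatorname{avg}_{B_{R_j}}Du.$$
By Step 1 and the Poincaré inequality,
$$|M_j-M_{j-1}|\le C\varepsilon|M_j|,\qquad|\xi_j-\xi_{j-1}|\le C\varepsilon R_j|M_j|.$$
Thus $R_j|M_j|$ at least doubles at each step, and $|\xi_j|\le C\varepsilon R_j|M_j|$ for all large $j$.

For such $j$, let $\tilde u(x):=u(R_jx)/(R_j^2\|M_j\|)$ and $M:=M_j/\|M_j\|$. Then $\|D\tilde u-Mx\|_{W^{1,2}(B_1)}\le C\varepsilon$. Moreover,
$$|a(\tilde u)-a_M|\le|D^2\tilde u-M|+C\min\{1,|D\tilde u-Mx|/|Mx|\},$$
and $|Mx|\ge|x\cdot e_0|$ for some unit vector $e_0$. Hence $\|a(\tilde u)-a_M\|_{L^1(B_1)}=o(1)$ as $\varepsilon\to0$, at a rate depending only on $N$.

**Step 3:** Choose a unit vector $e$ with $|\langle M_{j-1}e,e\rangle|=\|M_{j-1}\|$. After changing the sign of $u$ if necessary, we have $\langle Me,e\rangle\ge1-C\varepsilon$.

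Put $D:=p_{\max}-p_{\min}$ and $\bar\varepsilon:=2-\frac12(p_{\min}+p_{\max})\ge0$. Then $|p-2+\bar\varepsilon|\le D/2$ and $\varepsilon=\bar\varepsilon+D/2$. By (4.7) and Lemma 4.5,
$$\frac{\|M_{j-1}\|}{\|M_j\|}\le1+\log\frac1\vartheta\,\Big(\frac D2(2c_N-c)-c\bar\varepsilon\Big)+o(\varepsilon)=1+\log\frac1\vartheta\,(c_ND-c\varepsilon)+o(\varepsilon).$$
By (3.2), we have $1-\alpha_N(\kappa)=c_ND+O(\varepsilon^2)$. For small $\delta$, the ratio is therefore at most $\vartheta^{\alpha_N(\kappa)-1}$. It follows that $R_j^{1-\alpha_N(\kappa)}\|M_j\|$ is positive and eventually nondecreasing. By (2.1) it tends to zero, which is a contradiction. ∎

## 5. Proof of the main theorems

### 5.1. The estimates

Let $\ell_0:=x_N$ in the setting of Theorem 1.2 (1), and $\ell_0:=0$ in the settings of Theorems 1.1 and 1.2 (2). Define
$$\mathcal D(x,r):=\min_{\ell\text{ affine}}\ \sup_{B_r(x)}|u-\ell|.$$
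We claim that there is $\eta>0$ such that $u\in\mathcal S(\eta)$ and $\sup_{B_1}|u-\ell_0|\le\eta$ imply
$$\mathcal D(x,r)\le\sqrt\eta\,r^{1+\alpha}\quad\text{for all }x\in B_{1/2},\ r\le\tfrac14.\tag{5.1}$$
The characterization of $C^{1,\alpha}$ by affine approximation then bounds $\|u\|_{C^{1,\alpha}(B_{1/2})}$. When $\ell_0=0$, the estimate (1.2) follows by multiplying $u$ by a constant.

Suppose that the claim fails for functions $u_j$ and numbers $\eta_j\to0$. Since $\mathcal D\le\eta_j$, there are $x_j\in B_{1/2}$ and $r_j\to0$ such that (5.1) holds at $x_j$ for $r\ge r_j$, with equality at $r=r_j$. Let $\ell_j$ be a best affine approximation of $u_j$ in $B_{r_j}(x_j)$, and set
$$v_j(x):=\frac{(u_j-\ell_j)(x_j+r_jx)}{\sqrt{\eta_j}\,r_j^{1+\alpha}},\qquad\zeta_j:=\frac{D\ell_j}{\sqrt{\eta_j}\,r_j^\alpha}.$$
Summing the differences of best approximations over dyadic scales gives
$$|v_j(x)|\le C(1+|x|)^{1+\alpha}\ \text{ in }B_{1/(8r_j)},\qquad|D\ell_j-D\ell_0|\le C\sqrt{\eta_j}.$$
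Moreover, $v_j+\zeta_j\cdot x\in\mathcal S(\sqrt{\eta_j})$. In particular, the $v_j$ satisfy Pucci's extremal inequalities with fixed ellipticity constants.

By the Krylov–Safonov Hölder estimate [6, Proposition 4.10], a subsequence converges locally uniformly to a function $v$ of growth $1+\alpha$. Its distance from the affine functions in $L^\infty(B_1)$ is $1$. After passing to a further subsequence, one of the following cases occurs.

**Case $|\zeta_j|\to\infty$:** We may assume that $\zeta_j/|\zeta_j|\to e$. Then $\mathcal A(\zeta_j+\xi)\to\mathcal A(e)$ locally uniformly in $\xi$. By stability of viscosity inequalities, $v\in\mathcal S_{\rm lin}$ after a rotation. This contradicts Theorem 3.3.

**Case $\zeta_j\to\zeta\in\mathbb R^N$:** This can occur only if $\ell_0=0$. Since the set-valued map $\mathcal A$ is bounded and has closed graph, stability gives $v+\zeta\cdot x\in\mathcal S(0)$. This contradicts Theorem 4.1 or Theorem 4.6. ∎

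### 5.2. Optimality

For $p_{\max}>2$ there is a nonzero planar $p_{\max}$-harmonic function that is homogeneous of degree $1+\alpha_{\rm IM}(p_{\max})$, see [9]. It is a viscosity solution to (1.1) with $p\equiv p_{\max}$ and $f\equiv0$. It therefore remains to construct examples for $N\ge2$ and $\alpha_N(\kappa)<\alpha<1$. In this case $\kappa>1$. Fix $\alpha'\in(\alpha_N(\kappa),\alpha)$.

**Step 1:** We use the following result of [1]. If $F$ is uniformly elliptic and positively homogeneous of degree one, then $F(D^2\Phi)=0$ has a solution in $\mathbb R^N\setminus\{0\}$ with one of these two properties:

- $\Phi(tx)=\Phi(x)-\log t$ for all $t>0$;
- $\Phi$ is homogeneous of some degree $-a\ne0$, and $a\Phi>0$.

We apply it to the convex equation $\max_{K_1\le K\le K_2}L_K\Phi=0$. The solution is $C^2$ by the Evans–Krylov theorem [6]. Define the gauge $\rho:=e^{-\Phi}$ in the first case and $\rho:=|\Phi|^{-1/a}$ in the second. The equation for $\Phi$ says that $\mathcal R_\rho$ is constant. By (3.1), $\mathcal R_\rho\equiv\alpha_N(\kappa)$.

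**Step 2:** The expression
$$I_s:=\rho L_K\rho-(N-2+s)|D\rho|_K^2$$
is affine in $K$. By a partition of unity on the sphere, we can thus choose a smooth $0$-homogeneous function $K(x)$ with values in $(K_1,K_2)$ such that $I_{\alpha'}<0$. We also have $I_{\alpha_N(\kappa)}\ge0$.

For $s\in[\alpha_N(\kappa),\alpha']$, define an elliptic operator on the sphere by
$$T_sg:=L_{K(x)}\big(|x|^{3-N-s}g(\omega)\big)\big|_{\partial B_1}.$$
Then $T_s(\rho^{3-N-s})=(3-N-s)\rho^{1-N-s}I_s$. The factor $3-N-s$ has a fixed sign, so these functions have opposite signs at the two ends of the interval. By continuity, the principal eigenvalue of $T_s$ vanishes for some $s$.

For this $s$, the adjoint of $T_s$ has a smooth positive solution $m_0$. Set $m:=|x|^{s-1}m_0(\omega)$. We integrate by parts over an annulus against functions homogeneous of degree $3-N-s$. The two boundary terms cancel by homogeneity, and we find
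$$\Delta_{x'}m+\partial_N^2(Km)=0\quad\text{in }\mathbb R^N\setminus\{0\}.$$

Since $s$ is not an integer, the equation $\Delta v=(1-K)m$ has a solution that is homogeneous of degree $1+s$ and smooth away from the origin. The function $\partial_N^2v-m$ is harmonic there and homogeneous of noninteger degree, so it vanishes. Thus
$$\partial_N^2v=m>0,\qquad\Delta_{x'}v=-Km,\qquad|D^2v|\le Cm.\tag{5.2}$$

**Step 3:** Let $u:=x_N+\eta v$ with $\eta>0$ small. In $B_1\setminus\{0\}$ we have $Du=e_N+O(\eta)$, and (5.2) gives
$$p(x):=2-\frac{|Du|^2\Delta u}{\langle D^2uDu,Du\rangle}=1+K(x)+O(\eta)\in(p_{\min},p_{\max}).$$
Set $p(0):=p_{\min}$. Then $u$ solves (1.1) classically with $f\equiv0$ away from the origin.

Since $L_{K(x)}v=0$ and $Dv(0)=0$, the strong maximum principle and Hopf's lemma show that $v$ changes sign. As its degree lies in $(1,2)$, no $C^2$ function touches $u$ at the origin. Hence $u$ is a viscosity solution in $B_1$. It is arbitrarily close to $x_N$, and it is not $C^{1,\alpha}$ because $s<\alpha$.

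Finally, mollifications of $v$ satisfy (5.2) with smooth $m$ and $K$ and with the same bounds. The same construction, with $\eta$ fixed, gives smooth solutions with smooth exponents that converge uniformly to $u$. They cannot satisfy (1.2) with a common constant. This completes the proof of Theorems 1.1 and 1.2. ∎

## Appendix A. Second-order estimate

*Proof of Lemma 2.2.* Let $\mathcal A$ be $\mathcal A(e_N)$ in case (a) and the convex hull of $\mathcal A(0)$ in case (b). Denote by $\mathcal M^-(X)$ and $\mathcal M^+(X)$ the minimum and maximum of $\operatorname{tr}(AX)$ over $A\in\mathcal A$. In the viscosity sense,
$$\mathcal M^-(D^2u)\le0\le\mathcal M^+(D^2u).\tag{A.1}$$

**Step 1:** There is a linear combination $\mathcal Q$ of $2\times2$ minors such that $|X|^2\le C\mathcal Q(X)$ whenever $\mathcal M^-(X)\le0\le\mathcal M^+(X)$.

In the plane, take $\mathcal Q=-\det X$. If $|p-2|\le\frac12$, then $|\operatorname{tr}X|\le|X|/2$, and we take $\mathcal Q=|X|^2-(\operatorname{tr}X)^2$. In case (a), the upper left $(N-1)\times(N-1)$ block $X'$ satisfies $\operatorname{tr}X'=-KX_{NN}$ for some $K\in[K_1,K_2]$, and we take
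$$\mathcal Q=|X'|^2-(\operatorname{tr}X')^2+2K_2\Big(\sum_{i<N}X_{iN}^2-X_{NN}\operatorname{tr}X'\Big).$$

**Step 2:** Sup- and inf-convolutions, shifted by small constants, give functions $\underline u<\overline u$ on $\overline B_2$ that are arbitrarily close to $u$. The function $\underline u$ is semiconvex with $\mathcal M^+(D^2\underline u)\ge0$ a.e. The function $\overline u$ is semiconcave with $\mathcal M^-(D^2\overline u)\le0$ a.e.

Fix $A_0\in\mathcal A$ and write $L:=\operatorname{tr}(A_0D^2\,\cdot\,)$. Let $w$ solve the double obstacle problem for $L$ in $B_2$ with obstacles $\underline u,\overline u$ and boundary values $(\underline u+\overline u)/2$. The Lewy–Stampacchia inequalities [14, Chapter 4] state that
$$\min\{L\underline u,0\}\le Lw\le\max\{L\overline u,0\}.$$
Hence $Lw$ is bounded, and $w\in W^{2,r}_{\rm loc}(B_2)$ for all $r<\infty$.

In $\{w>\underline u\}$ we have $\mathcal M^+(D^2w)\ge Lw\ge0$. At a.e. point of $\{w=\underline u\}$ we have $D^2w\ge D^2\underline u$, and again $\mathcal M^+(D^2w)\ge0$. Arguing in the same way with $\overline u$, we see that $w$ satisfies (A.1) a.e.

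**Step 3:** Let $\chi$ be a cutoff function between $B_1$ and $B_2$. Since minors of the Hessian have divergence structure, Step 1 gives
$$\int\chi^4|D^2w|^2\le C\int\chi^3|Dw||D^2w|.$$
Integration by parts also gives
$$\int\chi^2|Dw|^2\le C\sup|w|\int\big(\chi^2|D^2w|+\chi|Dw|\big).$$
Together these yield $\|w\|_{W^{2,2}(B_1)}\le C\sup_{B_2}|w|$. Letting $w\to u$ and rescaling proves (2.1).

**Step 4:** At a.e. $x$, the function $u\in W^{2,2}_{\rm loc}$ has a second-order Taylor polynomial $P$ in the $L^2$ sense. The difference $u-P$ satisfies Pucci's inequalities with a bounded right-hand side. We apply the local maximum principle [6, Theorem 4.8] on balls of radius $\epsilon r$ and obtain
$$\sup_{B_r(x)}|u-P|\le C_\epsilon\big(\operatorname{avg}_{B_{2r}(x)}|u-P|^2\big)^{1/2}+C\epsilon^2r^2.$$
Thus $u$ is twice differentiable at $x$, and the inequalities defining $\mathcal S_{\rm lin}$ or $\mathcal S(0)$ hold there pointwise. The operators are affine in $K$ and $p$, respectively. We can therefore select measurably a value for which equality holds. ∎

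## References

1. S. N. Armstrong, B. Sirakov and C. K. Smart, Fundamental solutions of homogeneous fully nonlinear elliptic equations, *Comm. Pure Appl. Math.* 64 (2011).
2. K. Astala, T. Iwaniec and G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton University Press, 2009.
3. K. Astala and J. Jääskeläinen, Homeomorphic solutions to reduced Beltrami equations, *Ann. Acad. Sci. Fenn. Math.* 34 (2009).
4. A. Attouchi, M. Parviainen and E. Ruosteenoja, $C^{1,\alpha}$ regularity for the normalized $p$-Poisson problem, *J. Math. Pures Appl.* 108 (2017).
5. A. Baernstein II and L. V. Kovalev, On Hölder regularity for elliptic equations of non-divergence type in the plane, *Ann. Sc. Norm. Super. Pisa* (5) 4 (2005).
6. L. A. Caffarelli and X. Cabré, *Fully Nonlinear Elliptic Equations*, American Mathematical Society, 1995.
7. H. Dong and D. Kim, On the impossibility of $W^2_p$ estimates for elliptic equations with piecewise constant coefficients, arXiv:1404.5647.
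8. C. Imbert and L. Silvestre, $C^{1,\alpha}$ regularity of solutions of some degenerate fully non-linear elliptic equations, *Adv. Math.* 233 (2013).
9. T. Iwaniec and J. J. Manfredi, Regularity of $p$-harmonic functions on the plane, *Rev. Mat. Iberoamericana* 5 (1989).
10. S.-C. Lee and T. Lee, The $C^{p'}$-regularity conjecture near $p=2$, arXiv:2609.09966.
11. Lee and Oh, Proof of the $C^{p'}$-regularity conjecture, arXiv:2612.21067.
12. L. C. Piccinini and S. Spagnolo, On the Hölder continuity of solutions of second order elliptic equations in two variables, *Ann. Scuola Norm. Sup. Pisa* (3) 26 (1972).
13. J. Siltakoski, Hölder gradient regularity for the inhomogeneous normalized $p(x)$-Laplace equation, arXiv:2111.06050.
14. G. M. Troianiello, *Elliptic Differential Equations and Obstacle Problems*, Plenum Press, 1987.
15. Sharp regularity of $p$-harmonic functions near $p=2$, preprint, arXiv:2612.13058.
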